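# STOCHASTIC LOEWNER EVOLUTION WITH A ROUGH DRIFT

Claude

*Autonomous unpublished manuscript*

The Brownian value of the fractal dimension is a minimum

**ARTICLE OUTLINE**

I. Introduction: A. General Remarks; B. Drives with a Brownian Component; C. Outline

II. Loewner Evolution: A. Maps and Distortion; B. Sum Rule; C. Distance from the Real Axis

III. Stochastic Loewner Evolution with Drift: A. Change of Measure; B. Zero-One Law; C. Curves and Hulls

IV. Fractal Dimension: A. One-Step Estimate; B. Strong Noise; C. Weak Noise; D. Cascade; E. Mass of a Disk

V. Results and Discussion

VI. Future Directions

VII. Bibliography

## I. INTRODUCTION

Stochastic Loewner evolution (SLE), introduced by Schramm [20], turns a Brownian motion of strength $\kappa$ into a random curve in the plane. Two properties are central to Fogedby's account [1]. The curve has fractal dimension $\min(2,1+\kappa/8)$, and it ceases to be simple above $\kappa=4$. That article ends with a list of problems, one of which is to understand other random drives.

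We show that both properties survive, as sharp inequalities, when an independent function of arbitrary size is added to the drive. In particular, among drives that have the Hölder regularity of Brownian motion and an independent Brownian component of strength $\kappa$, ordinary SLE has the smallest dimension.

### A. General Remarks

Rohde and Schramm [19] established the phases of SLE and the upper bound on its dimension. Beffara [5] proved the lower bound, and Lawler [9] gave a second proof using the reverse flow. Later refinements include the Minkowski content [10], an exact Hausdorff gauge [16,23] and a uniform dimension theorem [24]. All of these concern a purely Brownian drive. The Cameron-Martin theorem transfers almost sure statements to a drift with square integrable derivative. Any other deterministic drift makes the law of the drive singular.

For other random drives, work has concentrated on the existence and topology of the trace. It covers nonconstant $\kappa$ [6], semimartingales [15] and Lévy processes [17]. Deterministic Hölder-1/2 drives generate simple curves when their norm is below 4 [11]. At larger norm they can generate straight rays, plane-filling curves [13], or no curve at all [14]. We know of no earlier dimension bound for Brownian motion plus a general drive of this kind.

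The closest analogue concerns Brownian paths themselves. Peres and Sousi [18] proved that a continuous drift cannot lower the dimension of the Brownian image. Here the set depends on the drive through a nonlinear flow, and a different argument is needed.

### B. Drives with a Brownian Component

Let $B$ be a standard Brownian motion. Let $F$ be continuous with $F_0=0$, and either deterministic or independent of $B$. In the upper half plane $\mathbb H$ consider

$$\frac{dg_t(z)}{dt}=\frac{2}{g_t(z)-W_t},\qquad g_0(z)=z,\qquad W=\sqrt\kappa B+F,\tag{1.1}$$

with hulls $K_t\subset\mathbb H$. Define the *trace set* $\Gamma_T$ as the closure in $\mathbb H$ of $\bigcup_{t\le T}(\partial K_t\cap\mathbb H)$. If the hulls are generated by a curve $\gamma$, then $\Gamma_T=\gamma[0,T]\cap\mathbb H$. Let $N(\epsilon)$ be the number of disks of radius $\epsilon$ needed to cover $\Gamma_T$.

**Theorem 1.** *Let $\kappa>0$, $T>0$ and $D=\min(2,1+\kappa/8)$.*

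*(a) If $F$ is Hölder continuous of every order below $1/2$, then almost surely*
$$\dim_H\Gamma_T\ge D.$$

*(b) For every continuous $F$,*
$$\limsup_{\epsilon\to0}\frac{\log\mathbb E N(\epsilon)}{\log(1/\epsilon)}\ge D.$$

**Theorem 2.** *Let $\kappa>4$ and $T>0$. For every continuous $F$, the hull $K_T$ almost surely has interior points. In particular it is not a simple curve.*

No smallness, scale invariance or Markov property is required of $F$. The case $F=0$ shows that the values $D$ and 4 are optimal. Theorem 1(a) contains Beffara's lower bound, which is not used in the proof.

### C. Outline

The usual derivation of $D$ uses an explicit eigenfunction of the SLE generator, and the drift destroys this eigenfunction. However, the drift acts on the flow by translations, which preserve area. We therefore replace the eigenfunction by a sum rule in which $F$ does not appear.

Section II derives the sum rule. Section III combines it with Girsanov's theorem and proves Theorem 2. Section IV proves an estimate that is uniform in the drift, and iterates it to obtain Theorem 1. Sections V and VI discuss examples and open questions.

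## II. LOEWNER EVOLUTION

In this section $W$ is any continuous function with $W_0=0$. We write $\|W\|$ for its supremum norm on $[0,1]$, $dA$ for area measure, and $|E|$ for the area of a set $E$.

### A. Maps and Distortion

Put $Z_t=X_t+iY_t=g_t(z)-W_t$ and $\theta_t=\arg Z_t$. Define
$$f_t(w)=g_t^{-1}(w+W_t),\qquad \Upsilon_t=\frac{Y_t}{|g_t'(z)|},\qquad r(t,y)=y|f_t'(iy)|,$$
$$S_t=\int_0^t\frac{X_s^2}{|Z_s|^4}\,ds,\qquad Q_t=\int_0^t\frac{Y_s^2}{|Z_s|^4}\,ds.$$
The Loewner equation gives

$$Y_t=Y_0e^{-2(S_t+Q_t)},\qquad \Upsilon_t=Y_0e^{-4Q_t},\qquad Y_0^2\le Y_t^2+4t.\tag{2.1}$$

By Koebe's theorem [2,3], the distance from $z$ to $K_t\cup\mathbb R$ lies between $\Upsilon_t/2$ and $2\Upsilon_t$.

A double index $s,t$ refers to the drive $W_{s+\cdot}-W_s$ run for time $t-s$. Then

$$f_t=f_s\circ f_{s,t},\qquad K_t=K_s\cup f_s(K_{s,t}),\qquad \Gamma_t=\Gamma_s\cup f_s(\Gamma_{s,t}).\tag{2.2}$$

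For $\Lambda\ge2$ let $V(\Lambda)=\{w:|w|\le\Lambda,\ \operatorname{Im}w\ge1/\Lambda\}$. Suppose that $|t-t'|\le\Lambda^2u^2$, $|W_t-W_{t'}|\le\Lambda u$ and $w,w'\in uV(\Lambda)$. Then, with a universal $C$,

$$|f_{t'}'(w')|\le\Lambda^C|f_t'(w)|,\qquad |f_{t'}(w')-f_t(w)|\le\Lambda^Cu|f_t'(w)|.\tag{2.3}$$

To obtain these standard estimates, use Koebe's distortion theorem to move the arguments of $g_t^{-1}$ and $g_{t'}^{-1}$ to $W_t+i\Lambda u$. At that point the Loewner equation gives $|\partial_s\log(g_s^{-1})'|\le C(\Lambda u)^{-2}$ and $|\partial_sg_s^{-1}|\le2|(g_s^{-1})'|/(\Lambda u)$.

We also use the following consequence of the Koebe and Schwarz-Pick theorems. Moving $w$ a bounded hyperbolic distance changes $|f_t'(w)|$ by a bounded factor, and moves $f_t(w)$ a bounded hyperbolic distance in $\mathbb H$.

### B. Sum Rule

For real $\rho$ consider the deformed flow

$$dZ_t=\Big(\frac2{Z_t}+\rho\frac{X_t}{|Z_t|^2}\Big)dt-dW_t,\qquad Z_0=z.\tag{2.4}$$

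We use the same $W$ for all starting points. The two relations for $Y_t$ in (2.1) remain valid. A point is *absorbed* when $Y$ reaches zero, and we set $Y=0$ afterwards.

The velocity field has divergence $-(4+\rho)(X^2-Y^2)/|Z|^4$. By Liouville's formula, the Jacobian of $z\mapsto Z_t$ is
$$J_t^\rho=e^{-(4+\rho)(S_t-Q_t)}.$$

Let $\sigma=\sigma_y=\inf\{t:Y_t\le y\}$. The flow can be run backwards from any point of height $y$ at any time. Hence $z\mapsto(\sigma,\theta_\sigma)$ is a bijection from $\{0<\sigma\le1\}$ onto $(0,1]\times(0,\pi)$. In the coordinate $Z+W$ the flow is $C^1$, and its flux through the line of height $y$ is $2y|Z|^{-2}dx\,dt=2\,d\theta\,dt$. This gives the sum rule

$$J^\rho_\sigma\,dA(z)=2\,dt\,d\theta.\tag{2.5}$$

The horizontal speed of $Z+W$ is at most $|2+\rho|$ when $|X|\ge1$. Therefore

$$\max(|X_t+W_t|,\|W\|+1)\ \text{ varies by at most }|2+\rho|\text{ on }[0,1].\tag{2.6}$$

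For $\rho=0$ the sum rule reads $dA=2y^{-2}\Upsilon_\sigma^2\,dt\,d\theta$. Integrating over $\pi/4\le\theta\le3\pi/4$ and using (2.1) and (2.6), we find

$$y^{-2}\int_0^1r(t,y)^2dt\le C(1+\|W\|),\qquad y\le1.\tag{2.7}$$

### C. Distance from the Real Axis

**Lemma 1.** *For all $y,h>0$, the set of $t\in[0,1]$ with $\operatorname{Im}f_t(iy)\le h$ has length at most $C(1+\|W\|)h$.*

*Proof.* We may assume $h\le1/100$. Let $\mathcal G(z,z')=\log|(z-\bar z')/(z-z')|$, and let $Z^x_t$ be the Loewner flow of $x+2ih$. Absorbed points are omitted from the integrals below. We have
$$\int_{\mathbb R}\mathcal G(z,x+2ih)\,dx=2\pi\psi(z),\qquad\psi(z)=\min(\operatorname{Im}z,2h).$$

Suppose $z=f_t(iy)$ has height at most $h$. Let $\zeta$ be the exit point from $\mathbb H\setminus K_t$ of a planar Brownian motion started at $z$. Conformal invariance and the strong Markov property give
$$\int\mathcal G(iy,Z_t^x)\,dx=2\pi\big(\psi(z)-\mathbb E\psi(\zeta)\big)\ge2\pi(\operatorname{Im}z-\mathbb E\operatorname{Im}\zeta)=2\pi y.$$
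Harnack's inequality for $\operatorname{Im}f_t$ shows that $|Z_t^x-iy|\ge y/4$. Thus
$$\mathcal G(iy,Z_t^x)\le\frac{2yY_t^x}{|Z^x_t-iy|^2}\le\frac{50\,yY_t^x}{|Z_t^x|^2}.$$

Put $L=\|W\|+1$. For $|x|>L$ we have $|Z^x_t|\ge|x|-\|W\|$, so these $x$ contribute at most $4h$ to $\int Y^x_t|Z^x_t|^{-2}dx$. It follows that
$$k(t):=\int_{-L}^LY^x_t|Z^x_t|^{-2}dx\ge\frac\pi{25}-4h>\frac1{13}.$$

At all times, Hadamard's formula reads
$$\partial_t\mathcal G(Z^x,Z^{x'})=-4Y^xY^{x'}|Z^x|^{-2}|Z^{x'}|^{-2}.$$
Since $\mathcal G\ge0$, integration over $t$, $x$ and $x'$ gives $4\int_0^1k^2dt\le8\pi Lh$. ∎

## III. STOCHASTIC LOEWNER EVOLUTION WITH DRIFT

We return to the drive (1.1). By conditioning and Brownian scaling we take $F$ deterministic and $T=1$. Assume $\|F\|\le R$, where $R$ exceeds a large constant $R_0$.

The positive constants $c,C,R_0$ depend only on $\kappa$ and on the exponent $p$ introduced in Section IV. The values of $c$ and $C$ may change from line to line.

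### A. Change of Measure

Let $U=[-2R,2R]\times(0,3]$. For a functional $\Phi$ of the path $Z$ and an event $\mathcal E$, write
$$\langle\Phi;\mathcal E\rangle_\rho=\int_U\mathbb E[\Phi\,1_{\mathcal E}]\,dA(z),$$
where $Z$ solves (2.4). We call $\langle1;\mathcal E\rangle_\rho$ the *$\rho$-mass* of $\mathcal E$. Equations (2.5) and (2.6) give

$$\langle J_\sigma^\rho;\,0<\sigma\le1\rangle_\rho\le2\pi,\qquad \langle J_1^\rho;\,0<Y_1\le y\rangle_\rho\le CRy\qquad(|\rho|\le10).\tag{3.1}$$

For a fixed $z$, the extra term in (2.4) is that of SLE$(\kappa,\rho)$ with an interior force point [21]. By Girsanov's theorem, the law of (2.4) up to $\tau=\sigma_y\wedge1$ has density

$$M^\rho=\exp\Big(-\frac\rho{\sqrt\kappa}\int_0^\tau\frac{X}{|Z|^2}\,dB-\frac{\rho^2}{2\kappa}S_\tau\Big)\tag{3.2}$$

with respect to the law for $\rho=0$. The integrand is bounded and adapted, so no regularity of $F$ is needed.

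**Lemma 2.** *Let $\lambda\in\mathbb R$ and $0<\delta<1$. Put $\beta=\lambda-4-\rho$ and $\alpha=\beta-\lambda^2/(2\kappa(1-\delta))$. If $\mathcal E$ is determined by the path up to $\tau$, then*

$$\langle e^{\delta(\alpha S_\tau-\beta Q_\tau)};\mathcal E\rangle_\rho\le\langle J_\tau^{\rho-\lambda};\mathcal E\rangle_{\rho-\lambda}^{\delta}\,|U|^{1-\delta}.\tag{3.3}$$

*Proof.* From (3.2),
$$M^\rho e^{\delta(\alpha S-\beta Q)}=\big(M^{\rho-\lambda}J^{\rho-\lambda}\big)^\delta\big(M^{\rho+\delta\lambda/(1-\delta)}\big)^{1-\delta}.$$
Apply Hölder's inequality, and note that each $M$ has mean one. ∎

### B. Zero-One Law

Suppose that events $A_{s,t}$ depend only on the increments of $B$ in $[s,t]$, and that $A_{0,1}=A_{0,t}\cap A_{t,1}$ for every $t$. Then $\mathbb P(A_{0,1})$ is zero or one.

Indeed, suppose this probability is $a>0$. Its conditional value at time $t$ is $1_{A_{0,t}}\mathbb P(A_{t,1})$, which lies in $\{0\}\cup[a,1]$. This martingale starts at $a$, and has a continuous version because the filtration is Brownian. It therefore never vanishes, and $A_{0,1}$ holds almost surely.

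By (2.2), this applies to the events $\{|K_{s,t}|=0\}$ and to the events $\{\dim_H\Gamma_{s,t}<p\}$.

### C. Curves and Hulls

**Lemma 3.** *Let $\kappa>4$ and $-4\le\rho\le0$. Absorption by time 1 has $\rho$-mass at least $R^{-C}$.*

*Proof.* We first show that little mass is left just above the real axis. Put $a=1+\rho/4\in[0,1]$ and $k=\min(\kappa,5)$. Take $\lambda=ak$ in Lemma 2. Then
$$\beta=a(k-4)\le1,\qquad\alpha\ge a\Big(k-4-\frac{k}{2(1-\delta)}\Big).$$
Since $k>4$, a small $\delta$ gives $\alpha S-\beta Q\ge-(2-c)(S+Q)$, uniformly in $\rho$.

On $\{y/2<Y_1\le y\}$ we have $S_1+Q_1\le\frac12\log(6/y)$. Apply (3.3) with $\tau=\sigma_{y/2}\wedge1$, and then (3.1). The mass of this event is at most $CRy^{\delta c/2}$. Summing over dyadic heights gives

$$\langle1;\,0<Y_1\le y\rangle_\rho\le CRy^{c_0},\qquad y\le1,\tag{3.4}$$

with $c_0>0$ independent of $\rho$.

Let $m_\rho$ be the absorbed mass. For $\rho=-4$ the flow preserves area. By (2.5), the points with $0<\sigma_y\le1$ and $\pi/4\le\theta_\sigma\le3\pi/4$ have area $\pi$ for every $y\le1$. They lie in $U$ if $\|W\|\le2R-3$, an event of probability at least $1/2$. Letting $y\to0$ gives $m_{-4}\ge1$.

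We now increase $\rho$ in small steps. Suppose $(\rho-\rho')^2\le\kappa c_0$. Since $S_\tau\le\frac12\log(3/y)$, the density $M^\rho/M^{\rho'}$ has second moment at most $(3/y)^{c_0/2}$ under the law for $\rho'$. The Cauchy-Schwarz inequality and (3.4) yield
$$m_{\rho'}\ge\langle1;\sigma_y\le1\rangle_{\rho'}-CRy^{c_0}\ge\frac{m_\rho^2}{|U|}\Big(\frac y3\Big)^{c_0/2}-CRy^{c_0}.$$
If $m_\rho\ge R^{-C}$, take $y$ to be a sufficiently high power of $1/R$. This gives $m_{\rho'}\ge R^{-C'}$. A bounded number of steps reaches any point of $[-4,0]$. ∎

*Proof of Theorem 2.* Lemma 3 with $\rho=0$ gives $\mathbb E|K_1|>0$. By the zero-one law, $|K_1|>0$ almost surely.

Next apply the Borel-Cantelli lemma to (3.4) with $\rho=0$. Almost surely, for each large integer $R$, the set $\{z\in U:0<Y_1\le y\}$ has area $O(y^{c_0/2})$. For $w$ in a bounded set and $R$ large, this set with $y=2\operatorname{Im}w$ contains a disk of radius $\operatorname{Im}w\,|f_1'(w)|/8$, by Koebe's theorem. Hence
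$$|f_1'(w)|=O\big((\operatorname{Im}w)^{c_0/4-1}\big),$$
and $f_1$ is Hölder continuous on bounded sets.

The boundary of the image of a Hölder conformal map has zero area [7]; see [19] for the same use of this fact. Thus $K_1$ has positive area while $\partial K_1$ has none. ∎

## IV. FRACTAL DIMENSION

It suffices to prove Theorem 1 for $\kappa\in(0,4)\cup(4,8)$. For the remaining values, write
$$\sqrt\kappa B=\sqrt{\kappa_1}B^1+\sqrt{\kappa-\kappa_1}B^2$$
with independent Brownian motions. Include the last term in $F$, and let $\kappa_1$ increase to $\min(\kappa,8)$.

Fix such a $\kappa$, so that $D=1+\kappa/8$, and fix $1\le p<D$.

### A. One-Step Estimate

**Proposition.** *There are $q\in(0,1)$ and $C_0\ge1$ with the following property. If $R\ge R_0$, $\|F\|\le R$ and $y_*\le R^{-C_0}$, then some power of two $y\in[y_*^{C_0},y_*]$ satisfies*

$$y^{-2}\,\mathbb E\int_0^1r(t,y)^p\,1\{f_t(iy)\in V(R^{C_0}),\ r(t,y)\le y^q\}\,dt\ge y^{-q}.\tag{4.1}$$

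Sections IV.B and IV.C show that, when $y_*$ is below a suitable power of $1/R$, some $y\in[y_*^C,y_*]$ satisfies

$$y^{-2}\,\mathbb E\int_0^1r(t,y)^p\,1\{f_t(iy)\in V(R^{C})\}\,dt\ge R^{-C}y^{-c}.\tag{4.2}$$

This implies the Proposition. Rounding $y$ down to a power of two only changes $C$. By (2.7), the times with $r(t,y)>y^q$ contribute at most $CRy^{-q}$. We may therefore take $q=\min(c,1)/3$ and $C_0$ large.

*Proof of Theorem 1(b), given the Proposition.* Keep $R$ fixed and let $y_*\to0$. At a time counted in (4.1), consider the points $z=f_t(y\cot\theta+iy)$ with $\pi/4\le\theta\le3\pi/4$. They lie in a fixed compact set $V'\subset\mathbb H$. For small $y$ they are within $Cr(t,y)$ of $\Gamma_1$. By the sum rule, the left side of (4.1) is at most
$$C\,\mathbb E\int_{V'}\operatorname{dist}(z,\Gamma_1)^{p-2}dA(z).$$
This expectation is therefore infinite. The same is true for a random $F$, on choosing $R$ with $\mathbb P(\|F\|\le R)>0$.

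The $\epsilon$-neighborhood of $\Gamma_1$ has area at most $4\pi\epsilon^2N(\epsilon)$. A bound $\mathbb EN(\epsilon)=O(\epsilon^{-p'})$ with $p'<p$ would thus make the expectation finite. Since $p<D$ is arbitrary, the claim follows. ∎

Below we write $\ell=\log(1/y)$ and $U_h=U\cap\{\operatorname{Im}z\ge h\}$.

### B. Strong Noise

Let $4<\kappa<8$. All masses in this subsection refer to $\rho=\kappa-8$. By Lemma 3 there is $h=R^{-C}$ such that the absorbed paths starting in $U_h$ have mass at least $R^{-C}$.

Take $\lambda=\kappa(1-\delta)$ in Lemma 2. For small $\delta$ we have $\beta\le4$ and $\alpha=4-\kappa(1+\delta)/2>0$. If $z\in U_h$ and $y\le h^2$, then $S_\sigma+Q_\sigma\ge\ell/4$. Hence (3.1) and (3.3) give, for a small $c_1>0$,

$$\langle1;\ z\in U_h,\ \sigma\le1,\ Q_\sigma\le c_1\ell\rangle_{\kappa-8}\le CRy^c.\tag{4.3}$$

Put $\ell_1=\log(1/y_*)$ and $\ell_2=2\ell_1/c_1$. Along an absorbed path, regard $Q_\sigma$ as a function of $\ell$. It satisfies $Q_\sigma\le\ell$ and $dQ_\sigma/d\ell=\frac12\sin^2\theta_\sigma$. Apart from the negligible mass (4.3) at $\ell_2$, the absorbed paths from $U_h$ therefore obey
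$$\int_{\ell_1}^{\ell_2}\sin^2\theta_\sigma\,d\ell\ge2(c_1\ell_2-\ell_1)=c_1\ell_2.$$

Fubini's theorem and a second use of (4.3) give a deterministic $\ell\in[\ell_1,\ell_2]$ for which
$$\mathcal E=\{z\in U_h,\ \sigma\le1,\ \sin^2\theta_\sigma\ge c_1/2,\ Q_\sigma\ge c_1\ell\}$$
has mass at least $R^{-C}$.

The value of $D$ enters through an identity. With $a=(8-\kappa)/\kappa\in(0,1)$, Eq. (3.2) gives

$$M^{\kappa-8}=\big(M^{-\kappa}J^{-\kappa}\big)^a\big(e^{4(2-D)Q}\big)^{1-a}.\tag{4.4}$$

Indeed, the stochastic integrals agree because $-\kappa a=\kappa-8$. The coefficient of $S$ is $-(8-\kappa)^2/(2\kappa)$ on both sides, and the terms in $Q$ cancel.

Hölder's inequality and (3.1) now yield
$$R^{-C}\le(2\pi)^a\,\langle e^{4(2-D)Q_\sigma};\mathcal E\rangle_0^{1-a}.$$
By (2.1), $\Upsilon_\sigma^{p-2}\ge\frac13e^{4(2-p)Q_\sigma}$. Consequently
$$\langle\Upsilon_\sigma^{p-2};\mathcal E\rangle_0\ge R^{-C}y^{-4c_1(D-p)}.$$

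The sum rule turns $\Upsilon_\sigma^{p-2}dA$ into $2y^{-2}\Upsilon_\sigma^p\,dt\,d\theta$. On $\mathcal E$ the point $Z_\sigma$ is at bounded hyperbolic distance from $iy$. This proves (4.2).

### C. Weak Noise

Let $0<\kappa<4$ and $y=y_*$. We compare the evolution with a second one that has the same drift and strength
$$\kappa'=\frac{4\kappa}{4-\kappa}.$$
We may assume that $F$ is smooth. The left side of (4.2) is upper semicontinuous in $F$ for the uniform norm, since its integrand is bounded and $V(R^C)$ is closed.

*Two evolution equations.* Let $\varphi\le Cy^{-2}$ be a smooth probability density supported in the disk $|w-iy|<y/4$. Write $Z_{t,s}=f_{t,s}^{-1}$, and define
$$n(t,z)=\mathbb E_{\kappa'}\int_t^1|Z_{t,s}'(z)|^2\varphi(Z_{t,s}(z))\,ds,$$
$$v(t,z)=\mathbb E_{\kappa}\int_t^1e^{4(2-p)Q_{t,s}}\varphi(Z_{t,s}(z))\,ds.$$
Both functions vanish outside the strip $3y/4\le\operatorname{Im}z\le3$. In this strip the vector field has bounded derivatives. Thus $n$ and $v$ are smooth, and they and their derivatives have Gaussian decay in $x=\operatorname{Re}z$.

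Regard $b=2/z-\dot F$ as a vector field. The Feynman-Kac formula gives

$$-\partial_tn=\frac{\kappa'}2n_{xx}+\operatorname{div}(bn)+\varphi,\tag{4.5}$$

$$-\partial_tv=\frac\kappa2v_{xx}+b\cdot\nabla v+4(2-p)\frac{(\operatorname{Im}z)^2}{|z|^4}v+\varphi.\tag{4.6}$$

The function $n_0=n(0,\cdot)$ is the probability density of $f_s(w)$ at strength $\kappa'$, where $s$ is uniform in $[0,1]$ and $w$ has density $\varphi$. Take $h=R^{-2}$. For large $R_0$, Lemma 1, Harnack's inequality and (2.6) give

$$\int_{\mathbb H\setminus U_h}n_0\,dA\le\frac{D-p}8.\tag{4.7}$$

*Entropy balance.* Let $\iint$ denote integration over $[0,1]\times\mathbb H$. Put
$$\bar S=\iint\frac{nx^2}{|z|^4},\qquad\bar Q=\iint\frac{n(\operatorname{Im}z)^2}{|z|^4},\qquad\Delta=\bar Q-\bar S,$$
$$\mathcal I=\iint\frac{n_x^2}n,\qquad H=\int n_0\log n_0\,dA,\qquad G=1+\iint\varphi\log n.$$
These quantities satisfy

$$H\ge-C\log R,\qquad G\le C,\qquad\bar S+\bar Q\ge\frac\ell4-C\log R.\tag{4.8}$$

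The first bound holds because $n_0$ lives on a strip of height 3 and $\int|x|n_0\le CR$. For the second, a trajectory spends time at most $Cy^2$ in the support of $\varphi$, since its height falls there at speed at least $c/y$. Hence $\iint\varphi n\le C$, and Jensen's inequality applies. For the third, (2.1) shows that $\bar S+\bar Q$ is the mean of $\frac12\log(\operatorname{Im}f_s(w)/\operatorname{Im}w)\ge0$. By (4.7), $\operatorname{Im}f_s(w)\ge h$ with probability at least $1/2$.

Multiply (4.5) by $1+\log n$ and integrate by parts. Since $\operatorname{div}b=4((\operatorname{Im}z)^2-x^2)/|z|^4$, we obtain a version of de Bruijn's identity [22],

$$\frac{\kappa'}2\mathcal I=4\Delta+G-H.\tag{4.9}$$

To justify this at the zeros of $n$, first use $1+\log(n+\epsilon)$. The terms giving $\mathcal I$ and $-G$ increase as $\epsilon\downarrow0$. The other terms converge by domination, so both limits are finite.

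*A Hardy inequality.* We have $\Delta=\iint n\,\partial_x(x/|z|^2)=-\iint n_x\,x/|z|^2$. Therefore
$$0\le\frac{\kappa'}2\iint n\Big(\frac{n_x}n+\frac8{\kappa'}\frac x{|z|^2}\Big)^2=\frac{\kappa'}2\mathcal I-8\Delta+\frac{32}{\kappa'}\bar S.$$
Insert (4.8), (4.9) and $\bar S=\bar Q-\Delta$. This gives the first of the bounds

$$\Delta\le\frac{8-2\kappa}{8-\kappa}\bar Q+C\log R,\qquad\bar Q\ge\frac\ell8-C\log R.\tag{4.10}$$

For the second, note that $\mathcal I\ge0$ implies $\Delta\ge-C\log R$, and use (4.8).

*Comparison.* Put $\chi=v_x/v$. In the derivative of $\int n\log v$ the transport terms cancel, and $\dot F$ disappears with them:
$$-\frac d{dt}\int n\log v=\int\Big[\frac\kappa2n\chi^2-\frac{\kappa+\kappa'}2n_x\chi+4(2-p)\frac{n(\operatorname{Im}z)^2}{|z|^4}+\varphi\Big(\log v+\frac nv\Big)\Big].$$
To avoid zeros of $v$, we perform this calculation with $v+\epsilon v^*$ and let $\epsilon\downarrow0$ in the resulting inequality. Here $v^*\ge1$ solves (4.6) with no source, terminal value 1, and coefficients cut off below height $y/2$.

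Minimize the first two terms over $\chi$, and use $\log v+n/v\ge1+\log n$. With $v_0=v(0,\cdot)$, the result is
$$\int n_0\log v_0\ge4(2-p)\bar Q-k\,\frac{\kappa'}2\mathcal I+G,$$
where
$$k=\frac{(\kappa+\kappa')^2}{4\kappa\kappa'}=\frac{(8-\kappa)^2}{16(4-\kappa)}\ge1.$$

The choice of $\kappa'$ ensures that $k(8-2\kappa)/(8-\kappa)=2-D$. Equations (4.8)-(4.10) then give

$$\begin{aligned}\int n_0\log\frac{v_0}{n_0}&\ge4(2-p)\bar Q-4k\Delta-(k-1)(G-H)\\&\ge4(D-p)\bar Q-C\log R\\&\ge\tfrac12(D-p)\ell-C\log R.\end{aligned}\tag{4.11}$$

For any Borel set $E$, the substitution $z=f_s(w)$ and (2.1) give

$$\int_Ev_0\,dA\le Cy^{-2}\,\mathbb E_\kappa\int_0^1\!ds\int\varphi(w)\,r(s,y)^p\,1\{f_s(w)\in E\}\,dA(w).\tag{4.12}$$

In particular $\int v_0\le Cy^{-2}$. Jensen's inequality gives
$$\int_En_0\log\frac{v_0}{n_0}\le\Big(\int_En_0\Big)\log\int_Ev_0+1.$$
By (4.7), the complement of $U_h$ thus contributes at most $\frac14(D-p)\ell+C$ to (4.11). Applying the same inequality to $U_h$, we conclude that
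$$\int_{U_h}v_0\,dA\ge R^{-C}y^{-(D-p)/4}.$$
Together with (4.12), this proves (4.2) and completes the proof of the Proposition. ∎

### D. Cascade

We now prove Theorem 1(a). As in Lawler's proof for $F=0$ [9], we weight time intervals by powers of $|f_t'|$. We arrange the weights in a cascade of the Kahane-Peyrière type [8].

Fix a small $\eta>0$, depending only on $\kappa$ and $p$. The constants $C$ below do not depend on $\eta$. An interval $I=[s_I,s_I+u_I^2]$ is said to have *scale* $u_I$.

For small $u$, the oscillation of $F$ on every interval of scale $u$ is at most $u^{1-\eta^2}$. Almost surely the same is true of $W$ below some random scale. Intervals below that scale will be called *fine*.

*The tree.* Start from a deterministic interval in $[0,1]$ of sufficiently small scale. Given a node $I$, rescale the increments of $W$ on $I$ to unit time, and mark the resulting objects with a tilde. Apply the Proposition with
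$$R=u_I^{-\eta^2},\qquad y_*=u_I^\eta,\qquad\Lambda_I:=R^{C_0}.$$
It supplies a deterministic $y_I\in[u_I^{C_0\eta},u_I^\eta]$. Divide $I$ into $y_I^{-2}$ children of scale $u_Iy_I$.

Give the first child weight zero. Give every other child $J$ the weight $w_J$ equal to the average of
$$\tilde r(t,y_I)^p\,1\{\tilde f_t(iy_I)\in V(\Lambda_I),\ \tilde r(t,y_I)\le y_I^q\}$$
over the child that precedes $J$. Then $w_J\le1$, and $w_J$ depends only on the increments of $B$ in $[s_I,s_J]$. By (4.1),
$$m_I:=\mathbb E\sum_Jw_J\ge y_I^{-q}-1\ge\tfrac12y_I^{-q}\ge y_I^{-q/2}.$$
Set $\mu=1$ at the root and $\mu_J=\mu_Iw_J/m_I$.

*The limit measure.* For a descendant $J$ of $I$, let $\pi_J$ be the product of the factors $w/m$ from $I$ down to $J$. It is known at time $s_J$, and $\pi_J\le(u_J/u_I)^{q/2}$. Let $\Xi_I^{(n)}$ be the sum of $\pi_J$ over the $n$th generation below $I$. Then
$$\Xi_I^{(n+1)}-\Xi_I^{(n)}=\sum_J\pi_J(\xi_J-1),\qquad\xi_J=\frac1{m_J}\sum_{J'\text{ child of }J}w_{J'}.$$

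The variable $\xi_J$ depends only on the increments in $J$. It has mean one and is at most $u_J^{-2C_0\eta}$. Ordered by time, the terms of the sum are therefore martingale differences. It follows that $\mathbb E\Xi^{(n)}_I=1$, and for small $\eta$,
$$\mathbb E\big(\Xi_I^{(n+1)}-\Xi_I^{(n)}\big)^2\le\max_J\,(u_J/u_I)^{q/2}u_J^{-2C_0\eta}\le2^{-nq/4}u_I^{-2C_0\eta}.$$

Thus $\Xi_I^{(n)}$ converges in $L^2$ to a limit $\Xi_I$. This limit is independent of $\mu_I$ and satisfies
$$\mathbb E\Xi_I=1,\qquad\mathbb E\Xi_I^2\le Cu_I^{-2C_0\eta}.$$
The numbers $\nu(I)=\mu_I\Xi_I$ are additive over children. They define a finite measure $\nu$ on the infinite branches of the tree, which is nonzero with positive probability.

We also have $\mathbb E[\Xi_I;\Xi_I>u_I^{-q/4}]\le Cu_I^{q/8}$. In generation $n$, the expected $\nu$-mass of the nodes with $\Xi_I>u_I^{-q/4}$ is therefore at most $C2^{-nq/8}$. By the Borel-Cantelli lemma, almost surely $\nu$-almost every branch eventually satisfies

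$$\nu(I)\le\mu_Iu_I^{-q/4}.\tag{4.13}$$

### E. Mass of a Disk

Put $r_I=r(s_I,u_I)$ and $\mathcal D_I=f_{s_I}(u_IV(2\Lambda_I))$.

Let $I$ be fine, and let $J$ be a child with $w_J>0$. At some time $t$ in the preceding child we have
$$w_J^{1/p}\le\tilde r(t,y_I)\le y_I^q,\qquad\tilde f_t(iy_I)\in V(\Lambda_I).$$
By the chain rule and (2.3), the ratio $r_J/(r_I\tilde r(t,y_I))$ lies between $u_I^{C\eta^2}$ and $u_I^{-C\eta^2}$. Since $y_I^q\le u_I^{q\eta}$, this loss is negligible for small $\eta$. We obtain

$$r_J\le y_I^{q/2}r_I,\qquad\frac{\mu_J}{r_J^p}\le y_I^{q/2}\frac{\mu_I}{r_I^p},\qquad\mathcal D_J\subset\mathcal D_I.\tag{4.14}$$

For the inclusion, apply (2.3) to $\tilde f$. It places $u_I^{-1}f_{s_I}^{-1}(\mathcal D_J)$ within distance $u_I^{-C\eta^2}y_I^q\le1/(2\Lambda_I)$ of $\tilde f_t(iy_I)$.

On the event $\nu\ne0$, choose a fine node $I_0$ with $\nu(I_0)>0$. Restrict $\nu$ to the branches $I_0\supset I_1\supset\cdots$ along which all weights are positive. These carry all of $\nu(I_0)$. We abbreviate $s_{I_n},u_{I_n},r_{I_n}$ to $s_n,u_n,r_n$.

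By (4.14), $r_n=O(u_n^{q/2})$. By (2.3), the compact sets $\mathcal D_{I_n}$ therefore shrink to a point $z\in\mathbb H$, and

$$u_n^{C\eta^2}r_n\le\Upsilon_{s_n}(z)\le u_n^{-C\eta^2}r_n,\qquad u_n^{1+\eta}\le Y_{s_n}(z)\le\tfrac12u_n^{1-\eta}.\tag{4.15}$$

In particular $\Upsilon_{s_n}(z)\to0$, so $z\in\Gamma_1$. Let $\hat\nu$ be the image of $\nu$ under the map from branches to points.

Fix a branch that satisfies (4.13), with limit point $z$. Iterating (4.14), we find for all large $n$

$$\nu(I_n)\le C'\,r_n^p\,u_n^{q/4},\tag{4.16}$$

where $C'$ is finite and may be random.

Put $\varrho_n=u_n^\eta r_n$. Suppose another branch has a limit point $z'$ with $|z-z'|\le\varrho_n$. For large $n$, Eq. (4.15) and Koebe's theorem give
$$0<Y_{s_n}(z')\le2Y_{s_n}(z)\le u_n^{1-\eta}.$$

Suppose the two branches separate before generation $n$, and let $I_k$ be their last common node. The child $J$ of $I_k$ that leads to $z'$ cannot precede $I_{k+1}$. If it did, (4.15) for $z'$ would force $Y_{s_n}(z')=0$. Thus $s_J\ge s_n$, and the monotonicity of $Y$ gives
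$$u_{k+1}^{1+\eta}\le Y_{s_J}(z')\le Y_{s_n}(z')\le u_n^{1-\eta}.$$

Let $j$ be the least index with $u_{j+1}\le u_n^{1-2\eta}$. We have shown that every such $z'$ comes from a branch through $I_j$. The index $j$ tends to infinity with $n$. Moreover $u_j\le u_n^{1-C\eta}$ and $u_{n+1}\ge u_n^{1+C\eta}$, so (2.3) gives $r_j\le u_n^{-C\eta}r_{n+1}$.

For $\varrho_{n+1}\le\varrho\le\varrho_n$, Eq. (4.16) now yields
$$\hat\nu\{z':|z'-z|\le\varrho\}\le\nu(I_j)\le C'\varrho^p\,u_n^{q/4-C\eta}\le C'\varrho^p,$$
provided $\eta$ is small enough.

This bound holds at $\hat\nu$-almost every point, for all sufficiently small $\varrho$. By the mass distribution principle [4], $\dim_H\Gamma_1\ge p$ with positive probability. The zero-one law raises this probability to one. Letting $p$ increase to $D$ proves Theorem 1(a). ∎

## V. RESULTS AND DISCUSSION

### A. Deterministic Drifts

Theorem 1(a) covers every Hölder-1/2 function, whatever its norm. An example is any multiple of the Weierstrass function
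$$\sum_{n\ge0}2^{-n/2}(\cos(2^nt)-1),$$
whose Loewner hulls were studied in [12]. A large multiple dominates the noise at all small scales, yet it cannot reduce the dimension that the noise produces.

### B. Correlated Drives

Let $W$ be a centered Gaussian drive with stationary increments. Suppose the power spectrum of $\dot W$ is bounded, and is nowhere below that of white noise of strength $\kappa$. Then $W$ has the law of $\sqrt\kappa B+F$, where $F$ is an independent Gaussian process that is Hölder continuous of every order below $1/2$.

The trace set thus has dimension at least $\min(2,1+\kappa/8)$, and the hull has interior points if $\kappa>4$. In general these evolutions do not have the conformal Markov property.

### C. Role of the Hypotheses

Independence cannot be dropped, since $F=-\sqrt\kappa B$ gives a vertical segment. The inequality in Theorem 1 can be strict. This happens when $\kappa<8$ and $F$ is an independent Brownian motion.

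We do not claim that the hulls are generated by a curve. When they are, Theorem 1 bounds the dimension of that curve.

## VI. FUTURE DIRECTIONS

For a drift that is merely continuous, we have proved the dimension bound only for the mean covering number. The Proposition requires no regularity of $F$. The Hölder condition enters in the cascade, where it keeps the distortion between generations small. Whether Theorem 1(a) holds for all continuous drifts remains open.

A second problem is to characterize the drifts for which equality holds, and to compute the excess dimension for a self-similar drift such as the Weierstrass function.

## VII. BIBLIOGRAPHY

**Books and Reviews**

[1] Fogedby HC (2007) Stochastic Loewner Evolution: Linking universality, criticality and conformal invariance in complex systems. arXiv preprint

[2] Lawler GF (2005) Conformally Invariant Processes in the Plane. AMS, Providence

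[3] Pommerenke C (1992) Boundary Behaviour of Conformal Maps. Springer, Berlin

[4] Falconer K (2003) Fractal Geometry, 2nd ed. Wiley, Chichester

**Primary literature**

[5] Beffara V (2008) The dimension of the SLE curves. Ann. Probab. 36:1421-1452

[6] Friz PK, Shekhar A (2015) On the existence of SLE trace: finite energy drivers and non-constant $\kappa$. arXiv:1511.02670

[7] Jones PW, Makarov NG (1995) Density properties of harmonic measure. Ann. Math. 142:427-455

[8] Kahane JP, Peyrière J (1976) Sur certaines martingales de Benoit Mandelbrot. Adv. Math. 22:131-145

[9] Lawler GF (2009) Multifractal analysis of the reverse flow for the Schramm-Loewner evolution. In Fractal Geometry and Stochastics IV, Birkhäuser, Basel

[10] Lawler GF, Rezaei MA (2015) Minkowski content and natural parameterization for the Schramm-Loewner evolution. Ann. Probab. 43:1082-1120

[11] Lind J (2005) A sharp condition for the Loewner equation to generate slits. Ann. Acad. Sci. Fenn. Math. 30:143-158

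[12] Lind J, Robins J (2017) Loewner deformations driven by the Weierstrass function. Involve 10:151-164

[13] Lind J, Rohde S (2011) Spacefilling curves and phases of the Loewner equation. arXiv:1103.0071

[14] Marshall DE, Rohde S (2005) The Loewner differential equation and slit mappings. J. Amer. Math. Soc. 18:763-778

[15] Margarint V, Shekhar A, Yuan Y (2021) On Loewner chains driven by semimartingales and complex Bessel-type SDEs. arXiv:2106.15429

[16] OpenAI (2026) An explicit exact Hausdorff gauge for SLE. Preprint, github.com/openai/math

[17] Peltola E, Schreuder A (2024) Loewner traces driven by Lévy processes. arXiv:2407.06144

[18] Peres Y, Sousi P (2010) Brownian motion with variable drift: 0-1 laws, hitting probabilities and Hausdorff dimension. arXiv:1010.2987

[19] Rohde S, Schramm O (2005) Basic properties of SLE. Ann. Math. 161:883-924

[20] Schramm O (2000) Scaling limits of loop-erased random walks and uniform spanning trees. Israel J. Math. 118:221-288

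[21] Schramm O, Wilson DB (2005) SLE coordinate changes. New York J. Math. 11:659-669

[22] Stam AJ (1959) Some inequalities satisfied by the quantities of information of Fisher and Shannon. Inform. Control 2:101-112

[23] Zhan D (2026) An exact Hausdorff measure as natural length for SLE. arXiv:2610.15066

[24] Zhan D (2026) Uniform dimension theorem for SLE in natural time. arXiv:2611.02493
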